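\documentclass[12pt, reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage{parskip}
\numberwithin{equation}{section}

\newcommand{\sslash}{\mathbin{/\mkern-6mu/}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fu}{\mathfrak u}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cW}{\mathcal W}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title[GIT of regular nilpotent Hessenberg varieties]{Geometric Invariant Theory of Regular Nilpotent Hessenberg Varieties}
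\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the GIT quotients of a regular nilpotent Hessenberg variety
$X\subseteq G/B$ by the principal one-parameter subgroup, for every
semisimple group, every Hessenberg space and every ample linearization.
The deep-chamber quotient is a weighted projective space with explicit
weights. We prove that a quotient is normal exactly when the semistable
locus is normal, and express this by at most $\operatorname{rank}G$ linear
inequalities. We classify the smooth quotients: for simple $G$ there are
none once $\dim X\ge3$. We also compute the depth of the quotient at every
point. The first three results extend theorems of Ghosh and Pattanayak on
the Peterson variety of type $A$. The depth formula is new in that case too.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a complex semisimple group of adjoint type and rank $r$, with
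Borel subgroup $B$, positive roots $R^+$ and simple roots
$S=\{\alpha_1,\dots,\alpha_r\}$. Let $N$ be a sum of simple root vectors,
one for each simple root. A lower ideal $I$ of the poset $R^+$ with
$S\subseteq I$ defines the \emph{regular nilpotent Hessenberg variety}
\[
X=\{gB\in G/B:\operatorname{Ad}(g^{-1})N\in H\},
\qquad
H=\fb\oplus\bigoplus_{\beta\in I}\fg_{-\beta}.
\]
It is irreducible of dimension $d=|I|$. Hessenberg varieties go back to
De Mari, Procesi and Shayman \cite{DPS}. For $I=R^+$ one obtains $G/B$. For
$I=S$ one obtains the Peterson variety, whose strata describe the quantum
cohomology of flag varieties \cite{Ko96,Ri}.

These varieties are paved by affine spaces \cite{Ty,Pr13} and are local
complete intersections \cite{AFZ}, but they are usually singular and often
non-normal. The singular locus of the Peterson variety was found by Insko
and Yong \cite{IY} in type $A$, and by Insko, Precup and Woo \cite{IPW} in
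all types. Abe and Insko \cite{AI} determined which regular nilpotent
Hessenberg varieties of type $A$ are normal.

The variety $X$ is preserved by $G_0=\lambda(\mathbb G_m)$, where
$\langle\alpha_i,\lambda\rangle=-1$ for all $i$. Ghosh and Pattanayak
\cite{GP} studied the GIT quotients of the type $A$ Peterson variety
$\mathrm{Pet}_n$ by $G_0$, for the natural linearization of an ample bundle
$\mathcal L(\chi)$. They proved three theorems. The quotient in the deep
chamber is $\mathbb P(1,2,\dots,n-1)$. A quotient is normal exactly when
$\langle w_{K_i}\chi,\lambda\rangle<0$ for $2\le i\le n-2$, where $w_{K_i}$
is the longest element for $K_i=S\setminus\{\alpha_i\}$. A quotient is
smooth exactly when $n\le3$. Their proofs rely on Toeplitz coordinates and
on \cite{IY}. We know of no earlier extension of these theorems.

Here we answer the same three questions for all $G$ and $I$, and we allow
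the linearization to be twisted by a character $c\in\mathbb Z$ of $G_0$. Up
to taking powers this gives every ample linearization. The fixed points of
$G_0$ in $X$ form a subset $\cW$ of the Weyl group. For $w\in\cW$ put
\begin{equation}\label{eq:invariants}
\begin{gathered}
\nu(w)=\langle w\chi,\lambda\rangle-c,
\qquad
q(w)=\#\{\beta\in I:w\beta>0\},\\
a(w)=\#\{\beta\in R^+\setminus I:w\beta>0\}
-\sum_{\beta\in I,\ w\beta>0}\hgt(w\beta).
\end{gathered}
\end{equation}
We always assume $\nu(1)<0<\nu(w_0)$. This holds when $c=0$, and when it
fails the quotient is empty or a point. Write
\[
\pi:X^{ss}\longrightarrow Y=X^{ss}\sslash G_0
\]
for the quotient. The paving of $X$ has exactly $r$ cells of codimension
one. We construct their fixed points $v_1,\dots,v_r$ explicitly in
Section~\ref{sec:divisors}. For the Peterson variety, $v_i=w_{K_i}$.

\medskip
\noindent\textbf{Theorem A} (see Theorem~\ref{thm:deep}).
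\emph{If $\nu(v_i)<0$ for all $i$, then $Y$ is the weighted projective
space whose weights are the exponents of $G$ together with the numbers
$\hgt(\beta)-1$, $\beta\in I\setminus S$.}

Our main result is the normality criterion. It includes the linearizations
on walls, that is, those for which $\nu$ vanishes at some fixed point.

\medskip
\noindent\textbf{Theorem B} (see Theorem~\ref{thm:normal}).
\emph{The non-normal locus of $Y$ is the image of the non-normal locus of
$X^{ss}$. Moreover,}
\[
Y\text{ is normal}
\quad\Longleftrightarrow\quad
\nu(v_i)<0\ \text{ for every $i$ with }a(v_i)\ge0 .
\]

For example, a Peterson variety of type $C_r$ $(r\ge3)$, $D_r$ $(r\ge4)$,
$E$, $F$ or $G$ has a normal quotient only in the deep chamber. Smooth
quotients are rare, even when $X$ is smooth.

\medskip
\noindent\textbf{Theorem C} (see Theorem~\ref{thm:smooth} and
Corollary~\ref{cor:smooth}).
\emph{Let $G$ be simple. Then $Y$ is smooth if and only if $d\le2$ and $Y$
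is normal. For $c=0$, it is smooth if and only if $d\le2$.}

Theorem~\ref{thm:smooth} also covers semisimple groups. There, the only
smooth quotients with $d\ge3$ come from flag varieties with a factor
$\mathbb P^1$, and we determine all of them. The integer $a(w)$ controls
more than normality.

\medskip
\noindent\textbf{Theorem D} (see Theorem~\ref{thm:depth}).
\emph{If $w\in\cW$ satisfies $\nu(w)=0$ and $a(w)\ge0$, then $Y$ has depth
$q(w)$ at $\pi(w)$. At all other points $Y$ is Cohen--Macaulay.}

Theorem~A, and our treatment of normality at stable points, adapt the
arguments of \cite{GP}. The idea of detecting singularities through finite
stabilizers also comes from there. The main difficulty is on the walls. In
\cite{GP} it is handled by counting orbits through factorizations of
$1+\gamma T^n$, which is special to $\mathrm{Pet}_n$. We show instead that
$X$ meets each opposite Schubert cell through $w\in\cW$ in a graded complete
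intersection with $a$-invariant $a(w)$, and we compute local cohomology.
The use of local cohomology for torus quotients is classical
\cite{GW,VdB}; see \cite{Ye} for its role in wall crossing. It gives an
exact answer here because every cell of positive dimension contains a line
$\exp(\mathbb CN)w$ on which $G_0$ acts with weight $-1$. These lines
appear in the work of Brion and Carrell \cite{BC}.

Section~2 fixes notation and collects the results we quote. Section~3
describes the local charts and boundary divisors of $X$ and proves
Theorem~A. Section~4 proves Theorems~B and~D, and Section~5 proves
Theorem~C. Section~6 specializes to Peterson varieties and to type $A$, and
gives a converse to Theorem~A for untwisted linearizations.

\section{Notation and Preliminaries}

Fix a maximal torus $T\subseteq B$, with root system $R$, Weyl group $W$
and longest element $w_0$. Let $B^-$ be the opposite Borel subgroup, and let
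$U,U^-$ be the unipotent radicals of $B,B^-$. Lie algebras are denoted by
the corresponding fraktur letters. Choose root vectors $E_\beta$, and put
$N=\sum_iE_{\alpha_i}$. We write $gZ$ for $\operatorname{Ad}(g)Z$, and
identify $w\in W$ with the point $wB$ of $G/B$. Heights of negative roots
are negative. We number simple roots as in Bourbaki. Recall that if
$\beta<\beta'$ in $R^+$, then one can pass from $\beta$ to $\beta'$ through
roots by adding one simple root at a time.

By Kostant \cite{Ko59}, $\fb$ is the only Borel subalgebra containing $N$,
and the centralizer $\fg^N$ lies in $\fu$. In particular the centralizer of
$N$ in $G$ lies in $B$. If $n_k$ is the number of roots of height $k\ge1$,
then exactly $n_k-n_{k+1}$ of the exponents $e_1\le\dots\le e_r$ of $G$ are
equal to $k$.

\subsection{Hessenberg varieties and their affine paving}
Put
\[
\cW=\{w\in W:w^{-1}S\subseteq R^+\cup(-I)\},
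\qquad
p(w)=\#\{\beta\in I:w\beta<0\}=d-q(w),
\]
and let $X_w^0=X\cap BwB/B$ and $\Omega_w^0=X\cap B^-wB/B$. We use three
known facts.
\begin{enumerate}
\item[(H1)] The zero scheme of the section $gB\mapsto[g,g^{-1}N]$ of
$G\times^B(\fg/H)$ is reduced and irreducible of dimension $d$. It is thus
equal to $X$, which is a local complete intersection and hence
Cohen--Macaulay \cite{Pr18}, \cite[Sections~2 and~3]{AFZ}.
\item[(H2)] $X_w^0$ is nonempty if and only if $w\in X$, if and only if
$w\in\cW$. In that case $X_w^0\cong\mathbb A^{p(w)}$ \cite{Ty,Pr13}.
\item[(H3)] An element $w\in\cW$ is determined by the set
$\{\beta\in I:w\beta<0\}$. This is \cite[Proposition~6.3]{ST}, applied to
each simple factor.
\end{enumerate}
Since $S\subseteq I$, we have $p(w)=0$ only for $w=1$, and $q(w)=0$ only
for $w=w_0$. By (H3), the elements of $\cW$ with $p(w)=1$ are the simple
reflections $s_k$.

At $gB\in X$, the derivative of the section in (H1) is the map
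$\fg/g\fb\to\fg/gH$ induced by $\operatorname{ad}N$. Taking orthogonal
complements for the Killing form, we get
\begin{equation}\label{eq:jacobian}
X\text{ is smooth at }gB
\iff [N,\fg]+gH=\fg
\iff \fg^N\cap gH^\perp=0,
\end{equation}
where $H^\perp=\bigoplus_{\beta\in R^+\setminus I}\fg_\beta$. Note that
$[N,\fg]=(\fg^N)^\perp\supseteq\fb$.

\subsection{The Hilbert--Mumford criterion}
Let $\chi$ be a regular dominant element of the root lattice, and let
$c\in\mathbb Z$. Embed $X$ in $\mathbb P(V(\chi))$, and let
$t\in\mathbb G_m$ act on the irreducible module $V(\chi)$ by
$t^{-c}\lambda(t)$. This is the linearization we use. The weight of the
line $w$ is $\nu(w)$, and $\nu$ is strictly increasing for the Bruhat order.

For $x\in X$ put
\[
x^+=\lim_{t\to\infty}\lambda(t)x,\qquad x^-=\lim_{t\to0}\lambda(t)x .
\]
These points lie in $\cW$. Since $-\lambda$ is strictly dominant,
$x\in X^0_{x^+}\cap\Omega^0_{x^-}$. The largest and smallest weights in a
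vector representing $x$ are $\nu(x^+)$ and $\nu(x^-)$. The Hilbert--Mumford
criterion \cite[Theorem~2.1]{MFK} therefore reads
\begin{equation}\label{eq:HM}
x\in X^{ss}\iff\nu(x^-)\le0\le\nu(x^+),
\qquad
x\in X^{s}\iff\nu(x^-)<0<\nu(x^+).
\end{equation}
Our standing assumption $\nu(1)<0<\nu(w_0)$ says that $X^s\ne\varnothing$.
Hence $\dim Y=d-1$. Every point of $Y$ is the image either of a stable
point or of a fixed point $w$ with $\nu(w)=0$.

\begin{remark}
This setting loses no generality. If a lower ideal $I$ does not contain
$S$, its Hessenberg variety lies in $P/B$, where $P$ is the parabolic
subgroup with simple roots $S\cap I$. It is then the Hessenberg variety of
$I$ for the Levi factor of $P$. Next,
$\operatorname{Pic}X\cong H^2(X,\mathbb Z)$ by \cite{AFZ}, so by (H2) a line
bundle on $X$ is determined by its degrees on the $r$ Schubert curves. Thus
every ample bundle has a power of the form $\mathcal L(\chi)$. Finally, two
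linearizations of one bundle differ by a character.
\end{remark}

\begin{lemma}\label{lem:free}
Let $w\in\cW\setminus\{1\}$ and $x_w=\exp(N)w$. The map
$s\mapsto\exp(sN)w$ embeds $\mathbb A^1$ in $X_w^0$. The point $x_w$ has
trivial stabilizer in $G_0$, and $x_w^+=w$, $x_w^-=1$. Moreover, $X$ is
smooth at $x_w$ if and only if it is smooth at $w$.
\end{lemma}

\begin{proof}
The group $\exp(\mathbb CN)\cong\mathbb G_a$ acts on $X$, preserves
$X_w^0$, and fixes only the point $1$. So the orbit of $w$ is an affine
line whose limit at infinity is $1$. The remaining claims follow from
$\lambda(t)x_w=\exp(t^{-1}N)w$.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $x\in X^s$. There are arbitrarily small affine open neighbourhoods $Q$
of $\pi(x)$ with the following property. For some $m\ge1$, all stabilizers
in $V=\pi^{-1}(Q)$ lie in $\mu_m$, and
\[
V/\mu_m\cong Q\times\mathbb G_m .
\]
In particular $Y$ is Cohen--Macaulay at $\pi(x)$. If $x$ has trivial
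stabilizer, then $Y$ is normal (respectively smooth) at $\pi(x)$ if and only
if $X$ is so at $x$.
\end{lemma}

\begin{proof}
Start with any affine neighbourhood of $\pi(x)$ in $\pi(X^s)$. As $x$ is
not fixed, its preimage carries a homogeneous function $f$ of nonzero degree
with $f(x)\ne0$. Let $V$ be the locus $f\neq0$. It is saturated, because
the quotient of $X^s$ is geometric. Replacing $f$ by $f^{-1}$ if necessary,
let $m=\deg f>0$. Then all stabilizers in $V$ lie in $\mu_m$, and
$\mathbb C[V]^{\mu_m}=\mathbb C[V]^{G_0}[f^{\pm1}]$. Finite quotients
preserve the Cohen--Macaulay property in characteristic zero, and
$V\to V/\mu_m$ is \'etale at points with trivial stabilizer.
\end{proof}

\section{The GIT Quotient of a Hessenberg Variety}

We first describe $X$ near a fixed point. We then find the divisors in the
complement of the big cell, and identify the deep-chamber quotient.

\subsection{Graded charts}\label{sec:charts}
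Fix $w\in\cW$. Let $V_w=X\cap wU^-B/B$ and $A=\mathbb C[V_w]$. Say that $f$
has degree $k$ if $f(\lambda(t)x)=t^kf(x)$. The points of $wU^-B/B$ are
uniquely of the form $\exp(Z)w$ with $Z=\sum_{\beta\in R^+}z_\beta
E_{-w\beta}$. For $\beta\in R^+\setminus I$, let $F_\beta$ be the
coefficient of $E_{-w\beta}$ in $\exp(-Z)N$. By (H1) and the identity
$\lambda(t)N=t^{-1}N$,
\begin{equation}\label{eq:chart}
A=\mathbb C[z_\beta:\beta\in R^+]\big/(F_\beta:\beta\in R^+\setminus I),
\qquad
\begin{aligned}
\deg z_\beta&=\hgt(w\beta),\\
\deg F_\beta&=\hgt(w\beta)+1 .
\end{aligned}
\end{equation}
If $X$ is smooth at $w$, the weights of $T_wX$ are obtained from the
degrees of the variables by deleting the degrees of the equations.

The condition $w\in\cW$ says that $\hgt(w\beta)\ne-1$ for
$\beta\in R^+\setminus I$. Hence $\deg F_\beta$ is nonzero and has the same
sign as $\deg z_\beta$. Write $z^\pm$ and $F^\pm$ for the sets of variables
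and equations of each sign, and let $J^\pm\subseteq A$ be the ideal
generated by $z^\pm$. The zero sets of $J^+$ and $J^-$ are $X_w^0$ and
$\Omega_w^0$, respectively. We have
\begin{equation}\label{eq:counts}
\begin{gathered}
|z^-|-|F^-|=p(w),\qquad |z^+|-|F^+|=q(w),\\
\sum_{F\in F^+}\deg F-\sum_{z\in z^+}\deg z=a(w).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:ci}
The rings $A/J^+=\mathbb C[z^-]/(F^-|_{z^+=0})$ and
$A/J^-=\mathbb C[z^+]/(F^+|_{z^-=0})$ have dimensions $p(w)$ and $q(w)$.
In particular both are graded complete intersections. If $w\ne1$, then some
variable of degree $-1$ does not vanish at $x_w\in X_w^0$.
\end{lemma}

\begin{proof}
The presentations follow from the signs of the degrees, and the first
dimension is given by (H2). By \eqref{eq:counts}, $\dim\Omega_w^0\ge q(w)$.

For the opposite inequality, put $E=\fb^-\cap wH$, which contains $\ft$.
Let $\mathcal Z$ be the set of nilpotent elements of $N+E$. The action
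$Z\mapsto t\,\lambda(t)Z$ preserves $\mathcal Z$ and contracts $N+E$ to $N$
as $t\to0$. So every component of $\mathcal Z$ contains $N$. Since
$\mathcal Z\cap(N+\ft)=\{N\}$, it follows that
\[
\dim\mathcal Z\le\dim E-r=\dim(\fu^-\cap wH).
\]
Let $\widetilde\Omega=\{u\in U^-:uw\in X\}$. The map $u\mapsto u^{-1}N$
sends $\widetilde\Omega$ into $\mathcal Z$, and it is injective because the
centralizer of $N$ lies in $B$. The fibres of
$\widetilde\Omega\to\Omega_w^0$ have dimension $\dim(\fu^-\cap w\fb)$.
Therefore
\[
\dim\Omega_w^0\le\dim(\fu^-\cap wH)-\dim(\fu^-\cap w\fb)=q(w).
\]

Finally, a variable of degree $-k<0$ restricts to a multiple of $s^k$ on
the line $\exp(sN)w$, and the other variables restrict to zero. This line
is embedded, so some variable restricts to a nonzero multiple of $s$.
\end{proof}

Now let $w\ne1,w_0$, and let $o\in\Spec A_0$ be the image of $w$. The
preimage of $o$ in $V_w$ is $X_w^0\cup\Omega_w^0$. Indeed, points of this
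union have $w$ in their orbit closure, while at any other point some
nonconstant monomial of degree zero is nonzero. As in \cite[Section~1]{Th},
we have the geometric quotients
\[
Y^+=(V_w\setminus X_w^0)/G_0=\Proj A_{\ge0},
\qquad
Y^-=(V_w\setminus\Omega_w^0)/G_0=\Proj A_{\le0},
\]
with projective morphisms $f_\pm:Y^\pm\to\Spec A_0$. They are isomorphisms
away from $o$, and
\begin{equation}\label{eq:fibres}
f_+^{-1}(o)=(\Omega_w^0\setminus\{w\})/G_0,
\qquad
f_-^{-1}(o)=(X_w^0\setminus\{w\})/G_0 .
\end{equation}
The chart $V_w$ is the nonvanishing locus of the coordinate on $V(\chi)$
belonging to the extremal weight $w\chi$. If $\nu(w)=0$, this coordinate is
invariant. In that case $\Spec A_0$ is an open subset of $Y$, and
$o=\pi(w)$.

\subsection{The boundary divisors}\label{sec:divisors}
Fix $i$. For $j\ne i$ put
\[
m_j=\max\{m\ge0:\alpha_j+m\alpha_i\in I\},
\qquad
\beta_j=\alpha_j+m_j\alpha_i .
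\]
Together with $\alpha_i$, the $\beta_j$ form a basis of the root lattice.
Let $\xi$ be the integral linear form with $\xi(\alpha_i)=1$ and
$\xi(\beta_j)=0$ for all $j\ne i$. The set
\[
R'=\{\beta\in R:\xi(\beta)>0\}\cup\{\beta\in -R^+:\xi(\beta)=0\}
\]
is a positive system. Define $v_i\in W$ by $v_iR'=R^+$.

\begin{proposition}\label{prop:divisors}
The base of $R'$ is $\{\gamma\}\cup\{-\beta_j:j\ne i\}$, where
$\gamma\in\alpha_i+\sum_j\mathbb Z_{\ge0}\beta_j$. We have $v_i\in\cW$,
and $\alpha_i$ is the only $\beta\in I$ with $v_i\beta>0$. The irreducible
components of $X\setminus X_{w_0}^0$ are the $r$ divisors
$D_i=\overline{X^0_{v_i}}$.
\end{proposition}

\begin{proof}
A positive root $\sum_kb_k\alpha_k$ in $\ker\xi$ equals
$\sum_{j\ne i}b_j\beta_j$. Hence the $-\beta_j$ form the base of
$R'\cap\ker\xi$. Since $\xi\ge0$ on $R'$, they belong to the base of $R'$.
Let $\gamma$ be the remaining element of that base. Write
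$\alpha_i=k\gamma-\sum_jk_j\beta_j$ with nonnegative integers $k,k_j$.
Applying $\xi$ gives $k=1$. So $\gamma$ has the stated form, and is a
positive root. This base is $v_i^{-1}S$, whence $v_i\in\cW$.

Let $\beta=\sum_kb_k\alpha_k\in I\setminus\{\alpha_i\}$. To see that
$v_i\beta<0$, we must show that
\[
\xi(\beta)=b_i-\sum_{j\ne i}b_jm_j\le0 .
\]
Put $l_j=-\langle\alpha_j,\alpha_i^\vee\rangle$. If $j\ne i$ and $b_j>0$,
then $\alpha_j+\min(b_i,l_j)\alpha_i$ is a root below or equal to $\beta$,
so $m_j\ge\min(b_i,l_j)$. If $m_j\ge b_i$ for one such $j$, we are done.
Otherwise $m_j\ge l_j$ for all of them. Then $-\xi(\beta)$ is at least
$\sum_{j\neq i}b_jl_j-b_i$, which is the coefficient of $\alpha_i$ in the
positive root $s_i\beta$.

If $w\in\cW$ has $q(w)=1$, the only $\beta\in I$ with $w\beta>0$ must be a
simple root $\alpha_i$. Then $w=v_i$ by (H3). So the $X_{v_i}^0$ are
exactly the cells of codimension one. The last claim follows, since the
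complement of the affine open set $X^0_{w_0}$ has pure codimension one.
\end{proof}

Since $D_i$ lies in the Schubert variety of $v_i$, we have
\begin{equation}\label{eq:top}
x^+\le v_i\qquad\text{for all }x\in D_i .
\end{equation}

\subsection{The deep-chamber quotient}
Following \cite{GP}, we call the set of linearizations with $\nu(v_i)<0$
for all $i$ the \emph{deep chamber}. It is nonempty, since $v_i<w_0$: after
doubling any $\chi$, one can choose $c$ with $\nu(w_0)=1$.

\begin{theorem}\label{thm:deep}
In the deep chamber, $X^{ss}=X^s=X_{w_0}^0\setminus\{w_0\}$, and
\[
Y\cong\mathbb P_I:=
\mathbb P\bigl(e_1,\dots,e_r,\ (\hgt(\beta)-1)_{\beta\in I\setminus S}\bigr).
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:divisors} and \eqref{eq:top}, $\nu(w)<0$ for all
$w\in\cW\setminus\{w_0\}$. The first claim now follows from \eqref{eq:HM}.

The ring of $X_{w_0}^0=V_{w_0}$ is regular and generated in negative
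degrees. It is therefore a polynomial ring on homogeneous generators. By
\eqref{eq:chart}, the number of generators of degree $-k$ is
\[
n_k-\#\{\beta\in R^+\setminus I:\hgt\beta=k+1\}
=(n_k-n_{k+1})+\#\{\beta\in I:\hgt\beta=k+1\}.
\]
This is the multiplicity of $k$ among the weights of $\mathbb P_I$.
\end{proof}

\section{Normality of the Quotient}

We show that one inequality, $a(v_i)\ge0$, detects both the singularity of
$X$ along $D_i$ and the non-normality of $Y$ on the wall $\nu(v_i)=0$. Put
\[
\Sigma=\{i:a(v_i)\ge0\}.
\]

\subsection{The normal locus of the Hessenberg variety}
For Peterson varieties and in type $A$, the singular divisors are known
from \cite{IY,IPW,AI}. We need the following numerical form.

\begin{proposition}\label{prop:Xnormal}
If $i\in\Sigma$, then $X$ is singular along $D_i$. If $i\notin\Sigma$, then
$a(v_i)=-1$ and $X$ is smooth at $v_i$. The non-normal locus of $X$ is
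$\bigcup_{i\in\Sigma}D_i$.
\end{proposition}

\begin{proof}
Put $M=R^+\cap v_iR^+$ and $h=\hgt(v_i\alpha_i)$. By
Proposition~\ref{prop:divisors},
\begin{equation}\label{eq:avi}
a(v_i)=|M|-1-h .
\end{equation}
The root $v_i\alpha_i$ is the sum of the simple root $v_i\gamma$ and of
simple roots of the form $-v_i\beta_j$. Choose a chain of roots
$v_i\gamma=\delta_1<\dots<\delta_h=v_i\alpha_i$ with $\hgt\delta_k=k$. Each
$v_i^{-1}\delta_k$ lies in $\alpha_i+\sum_j\mathbb Z_{\ge0}\beta_j$, so
$\delta_k\in M$. Thus $a(v_i)\ge-1$, with equality exactly when
$M=\{\delta_1,\dots,\delta_h\}$.

Suppose equality holds. The negative root spaces not contained in $v_iH$
are then the $\fg_{-\delta_k}$ with $k<h$. Their heights are distinct, so
$[N,E_{-\delta_{k+1}}]$ is congruent modulo $v_iH$ to a nonzero multiple of
$E_{-\delta_k}$. Since also $\fb\subseteq[N,\fg]$, criterion
\eqref{eq:jacobian} shows that $X$ is smooth at $v_i$.

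Suppose $a(v_i)\ge0$, and work in the chart at $v_i$. There are $|M|\ge2$
variables in $z^+$ and $|M|-1$ equations in $F^+$. Every homogeneous
polynomial of positive degree vanishes on $X_{v_i}^0$. This applies to the
entries of $\partial F^+/\partial z^-$. It also applies to the maximal
minors of $\partial F^+/\partial z^+$, because by \eqref{eq:counts} the
minor omitting $z$ has degree $a(v_i)+\deg z$. So the differentials of the
equations $F^+$ are dependent along $X^0_{v_i}$, and $X$ is singular there.

The last claim follows from Serre's criterion, since $X$ is Cohen--Macaulay
and $X_{w_0}^0$ is smooth.
\end{proof}

\subsection{Local cohomology at a fixed point}
We keep the notation of Section~\ref{sec:charts}.

\begin{proposition}\label{prop:lc}
Let $w\in\cW\setminus\{1,w_0\}$. Then $H^j_{J^-}(A)_0=0$ for all $j$, and
\[
H^j_{J^+}(A)_0\ne0\quad\Longleftrightarrow\quad j=q(w)\text{ and }a(w)\ge0 .
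\]
\end{proposition}

\begin{proof}
Write $p=p(w)$ and $q=q(w)$. We first show that $H^j_{J^+}(A)=0$ for
$j\ne q$. For $j<q$ this holds because $A$ is Cohen--Macaulay and $J^+$ has
height $d-p=q$. By Lemma~\ref{lem:ci} there are homogeneous
$y_1,\dots,y_q\in A$ of positive degree whose only common zero on
$\Omega_w^0$ is $w$. By \eqref{eq:fibres}, their zero set in $Y^+$ misses
$f_+^{-1}(o)$. As $f_+$ is proper, this zero set misses the preimage of an
affine neighbourhood of $o$. The preimage of that neighbourhood in $V_w$ is
an affine open set containing $X_w^0$, and in it $X^0_w$ is the zero set of
$y_1,\dots,y_q$. By excision, $H^j_{J^+}(A)=0$ for $j>q$.

Next we compute the Hilbert series of $H^q_{J^+}(A)$. By
Lemma~\ref{lem:ci}, the Hilbert series of $A/J^-$ and $A/J^+$ are
\[
h_+(t)=\frac{\prod_{F\in F^+}(1-t^{\deg F})}{\prod_{z\in z^+}(1-t^{\deg z})}
\in\mathbb Z[[t]],
\qquad
h_-(t)=\frac{\prod_{F\in F^-}(1-t^{\deg F})}{\prod_{z\in z^-}(1-t^{\deg z})}
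\in\mathbb Z[[t^{-1}]].
\]
The polynomial ring $P=\mathbb C[z^+,z^-]$ has local cohomology with
support in $(z^+)$ only in cohomological degree $|z^+|$. That module has
finite-dimensional graded pieces, and its Hilbert series is
\[
\prod_{z\in z^+}\frac{t^{-\deg z}}{1-t^{-\deg z}}\;
\prod_{z\in z^-}\frac1{1-t^{\deg z}}\ \in\mathbb Z[[t^{-1}]].
\]
The Koszul complex of the $F_\beta$ is a graded free resolution of $A$ over
$P$. Hence $\sum_j(-1)^j\Hilb H^j_{J^+}(A)$ is this series multiplied by
$(-1)^{|z^+|}\prod_\beta(1-t^{\deg F_\beta})$. For $F\in F^+$ write
$1-t^{\deg F}=-t^{\deg F}(1-t^{-\deg F})$. Using \eqref{eq:counts}, we get
\begin{equation}\label{eq:hilb}
\Hilb H^q_{J^+}(A)=t^{a(w)}\,h_+(t^{-1})\,h_-(t).
\end{equation}
Both $h_+(t^{-1})$ and $h_-(t)$ are power series in $t^{-1}$ with
nonnegative coefficients and constant term $1$. By Lemma~\ref{lem:ci},
$A/J^+$ has a non-nilpotent element of degree $-1$, so every coefficient of
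$h_-$ is positive. Thus $H^q_{J^+}(A)_k\ne0$ exactly when $k\le a(w)$.

The argument leading to \eqref{eq:hilb} is symmetric in the two signs. It
shows that $H^j_{J^-}(A)=0$ for $j\ne p$, and that
$\Hilb H^p_{J^-}(A)=t^{b}h_-(t^{-1})h_+(t)$, where
\[
b=\sum_{F\in F^-}\deg F-\sum_{z\in z^-}\deg z
=|F^-|+\sum_{\beta\in I,\ w\beta<0}|\hgt(w\beta)|>0 .
\]
So $H^p_{J^-}(A)$ is concentrated in positive degrees.
\end{proof}

\subsection{The normality criterion}

\begin{theorem}\label{thm:normal}
The non-normal locus of $Y$ is $\bigcup_{i\in\Sigma}\pi(D_i\cap X^{ss})$.
The following are equivalent:
\begin{enumerate}
\item $Y$ is normal;
\item $\nu(v_i)<0$ for every $i\in\Sigma$;
\item $X^{ss}$ is normal.
\end{enumerate}
\end{theorem}

\begin{proof}
The displayed union is closed, and by Proposition~\ref{prop:Xnormal} its
complement has normal preimage. A good quotient of a normal variety is
normal. It remains to show, for $i\in\Sigma$, that $Y$ is non-normal along
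$\pi(D_i\cap X^{ss})$.

If $\nu(v_i)<0$, then $D_i\cap X^{ss}$ is empty by \eqref{eq:HM} and
\eqref{eq:top}.

If $\nu(v_i)>0$, then $x_{v_i}\in D_i$ is stable with trivial stabilizer,
by Lemma~\ref{lem:free}. Both conditions are open, so they hold on a dense
subset of $D_i$. By Lemma~\ref{lem:stable}, $Y$ is non-normal on the image
of this subset. The non-normal locus is closed, so it contains
$\pi(D_i\cap X^{ss})$.

If $\nu(v_i)=0$, then $D_i\cap X^{ss}=X_{v_i}^0$, and its image is the
point $o$ of the open set $\Spec A_0\subseteq Y$. The degree zero part of
the local cohomology sequence is
\[
0\longrightarrow A_0\longrightarrow\Gamma(Y^+,\mathcal O)
\longrightarrow H^1_{J^+}(A)_0\longrightarrow0 .
\]
The middle ring is a finite birational extension of $A_0$, because $f_+$
is projective and birational. The last term is supported at $o$. It is
nonzero by Proposition~\ref{prop:lc}, since $q(v_i)=1$ and $a(v_i)\ge0$.
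Hence $Y$ is not normal at $o$.

The three cases also show that $D_i$ meets $X^{ss}$ if and only if
$\nu(v_i)\ge0$. This gives the equivalences.
\end{proof}

\subsection{Depth}

\begin{theorem}\label{thm:depth}
The quotient $Y$ is Cohen--Macaulay on $\pi(X^s)$. For $w\in\cW$ with
$\nu(w)=0$,
\[
\operatorname{depth}\mathcal O_{Y,\pi(w)}=
\begin{cases}
q(w),& a(w)\ge0,\\
d-1,& a(w)<0 .
\end{cases}
\]
Thus $Y$ is Cohen--Macaulay if and only if no $w\in\cW$ satisfies
$\nu(w)=0$, $p(w)\ge2$ and $a(w)\ge0$.
\end{theorem}

\begin{proof}
The first claim is part of Lemma~\ref{lem:stable}. Let $\nu(w)=0$, so that
$1\le q(w)\le d-1$. Let $\fm_0\subseteq A_0$ be the ideal of $o$. The
ideals $\fm_0A$ and $J^+\cap J^-$ have the same zero set, and $A_0$ is the
degree zero summand of $A$. Hence
\[
H^j_{\fm_0}(A_0)=H^j_{J^+\cap J^-}(A)_0 .
\]
The ideal $J^++J^-$ is maximal, so $H^j_{J^++J^-}(A)=0$ for $j<d$. The
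Mayer--Vietoris sequence now gives
\[
H^j_{\fm_0}(A_0)\cong H^j_{J^+}(A)_0\oplus H^j_{J^-}(A)_0
\qquad(j\le d-2).
\]
Since $\dim A_0=d-1$, the formula follows from Proposition~\ref{prop:lc}.
\end{proof}

\section{Smoothness of the Quotient}

We first decide smoothness point by point. We use two purity theorems.
\begin{enumerate}
\item[(P1)] A finite surjective morphism from a normal variety to a smooth
variety is \'etale if it is \'etale in codimension one
\cite[Expos\'e~X, Th\'eor\`eme~3.1]{SGA}.
\item[(P2)] The exceptional locus of a birational morphism from a variety
to a smooth variety is empty or of pure codimension one
\cite[Chapter~II, \S4.4]{Sh}.
\end{enumerate}

\begin{proposition}\label{prop:pointwise}
Assume $d\ge3$.
\begin{enumerate}
\item For $x\in X^s$, $Y$ is smooth at $\pi(x)$ if and only if $X$ is
smooth at $x$ and $x$ has trivial stabilizer.
\item For $w\in\cW$ with $\nu(w)=0$, $Y$ is smooth at $\pi(w)$ if and only
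if $X$ is smooth at $w$ and $p(w)\in\{1,d-1\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We claim that no $\zeta\ne1$ in $G_0$ fixes a divisor of $X$ pointwise.
It does not fix $x_{v_i}\in D_i$. On the big cell the action is linear, and
it suffices to find two weights $k$ of $\mathbb P_I$ with $\zeta^k\ne1$.
The weight $1$ occurs once for each simple factor of $G$ and once for each
root of height two in $I$. This settles the claim unless $G$ is simple and
$I=S$. In that case $r=d\ge3$, and besides $1$ the exponents include a
coprime pair: $2,3$ in type $A$; $3,5$ in types $B,C,D$; $5,7$ in types
$F_4,E_6,E_7$; and $7,11$ in type $E_8$. The claim follows.

Suppose $Y$ is smooth at $\pi(x)$. Choose $Q$ smooth in
Lemma~\ref{lem:stable}. Then $V$ is normal by Theorem~\ref{thm:normal}, and
$V/\mu_m$ is smooth. By the claim, $\mu_m$ acts freely in codimension one.
By (P1), $V\to V/\mu_m$ is \'etale of degree $m$. So $V$ is smooth and all
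stabilizers are trivial. The converse is contained in
Lemma~\ref{lem:stable}.

(2) Suppose $Y$ is smooth at $o=\pi(w)$. By \eqref{eq:fibres}, the fibre
$f_-^{-1}(o)$ is irreducible of dimension $p(w)-1$. If $p(w)\ge2$, this
fibre is the exceptional locus of $f_-$, and (P2) gives $p(w)=d-1$. Then
$w=v_i$ for some $i$. By Theorem~\ref{thm:normal}, $i\notin\Sigma$, so $X$
is smooth at $w$.

If $p(w)=1$, then $f_-$ is finite and birational, and hence an isomorphism
near $o$. Let $z$ be a variable of degree $-1$ with $z(x_w)\ne0$. Then
$A[z^{-1}]=A[z^{-1}]_0[z^{\pm1}]$, and $\Spec A[z^{-1}]_0$ is an open
neighbourhood of $f_-^{-1}(o)$ in $Y^-$. So $X$ is smooth at $x_w$, and
therefore at $w$.

Conversely, let $X$ be smooth at $w$. If $p(w)=1$, then $w$ is a simple
reflection and $T_wX$ has a single negative weight, namely $-1$. If
$p(w)=d-1$, then $w=v_i$ with $i\notin\Sigma$. By \eqref{eq:counts}, $T_wX$
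then has a single positive weight, namely $-a(v_i)=1$. In both cases
$T_wX\sslash G_0$ is an affine space. By Luna's slice theorem \cite{Lu}, it
is an \'etale local model of $Y$ at $\pi(w)$.
\end{proof}

Write $G=G'\times\mathrm{PGL}_2^{\,k}$, where $G'$ has no factor of type
$A_1$. Correspondingly $W=W'\times W''$ with $W''\cong(\mathbb Z/2)^k$. Let
$w_0'$ be the longest element of $W'$.

\begin{theorem}\label{thm:smooth}
The quotient $Y$ is smooth in exactly the following cases.
\begin{enumerate}
\item $d\le2$, and $\nu(v_i)<0$ for all $i\in\Sigma$.
\item $d\ge3$, $X=G/B$, and
\begin{enumerate}
\item[(a)] no $\epsilon\in W''$ satisfies
$\nu(\epsilon)<0<\nu(w_0'\epsilon)$;
\item[(b)] every $w\in W$ with $\nu(w)=0$ has length $1$ or $d-1$.
\end{enumerate}
\end{enumerate}
Case \textup{(2)} can occur only if $G$ has a factor of type $A_1$.
\end{theorem}

\begin{proof}
If $d\le2$, then $\dim Y\le1$, so smoothness is equivalent to normality.
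Assume from now on that $d\ge3$.

Suppose first that $I\ne R^+$. The highest root $\theta$ of some simple
factor then lies outside $I$, and $\hgt\theta\ge2$. Since
$E_\theta\in\fg^N$, the point $x=\exp(E_\theta)w_0$ lies in $X$. Its
stabilizer is $\mu_{\hgt\theta}$, and its limits are $x^+=w_0$ and
$x^-=w:=s_\theta w_0$. We have $w\theta=\theta$, so
$E_\theta\in\fg^N\cap wH^\perp$. By \eqref{eq:jacobian}, $X$ is singular at
$w$. (For Peterson varieties this test by the highest root appears in
\cite{IPW}.) There are three possibilities.
\begin{itemize}
\item If $\nu(w)<0$, then $x$ is stable and has nontrivial stabilizer.
\item If $\nu(w)>0$, then $x_w$ is stable and is a singular point of $X$.
\item If $\nu(w)=0$, then $w$ is a semistable fixed point at which $X$ is
singular.
\end{itemize}
In each case $Y$ is singular by Proposition~\ref{prop:pointwise}.

Now let $X=G/B$, so that $p(w)$ is the length of $w$. A point with
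nontrivial stabilizer is fixed in each of the $k$ factors $\mathbb P^1$.
Its limits therefore lie between $\epsilon$ and $w_0'\epsilon$ for some
$\epsilon\in W''$. If (a) holds, such a point is not stable. So (a) and (b)
imply that $Y$ is smooth, by Proposition~\ref{prop:pointwise}.

Conversely, let $Y$ be smooth. Then (b) holds by the same proposition.
Suppose (a) fails for $\epsilon$. Put $\nu'(u)=\nu(u\epsilon)$ for
$u\in W'$, so that $\nu'(1)<0<\nu'(w_0')$. We claim:
\begin{enumerate}
\item[$(*)$] Let $\nu'(u)>0$, and let $\beta\in R^+\setminus S$ satisfy
$s_\beta u<u$. Then $\nu'(s_\beta u)\ge0$, with equality only if
$s_\beta u$ is a simple reflection.
\end{enumerate}
Indeed, the $T$-stable curve joining $u\epsilon$ to $s_\beta u\epsilon$ is
fixed pointwise by $\mu_{\hgt\beta}$. So it has no stable point, and
$\nu'(s_\beta u)\ge0$. In case of equality, $s_\beta u\ne1$, and
$s_\beta u\epsilon$ has length $1$ or $d-1$ by (b). Length $d-1$ would
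force $u\epsilon=w_0$ and $\beta\in S$. This proves $(*)$.

Start at $w_0'$ and apply $(*)$ as long as possible. We reach an element
$u$ with $\nu'(u)\ge0$ such that every $\beta>0$ with $u^{-1}\beta<0$ is
simple. Inversion sets are closed under those sums which are roots, so $u$
is a product of distinct commuting simple reflections. Let
$\theta_1,\dots,\theta_l$ be the highest roots of the simple factors of
$G'$. None of them is simple. A reduced word for
$u^*=s_{\theta_1}\cdots s_{\theta_l}$ involves every simple reflection of
$W'$. Hence $u<u^*$ and $\nu'(u^*)>0$. Now apply $(*)$ to $u^*$ with
$\beta=\theta_1,\dots,\theta_l$ in turn. No simple reflection occurs along
the way, so we arrive at $\nu'(1)>0$, a contradiction.

Finally, if $k=0$, then (a) fails by our standing assumption.
\end{proof}

Let $G$ be simple of rank at least two. Then $\alpha_j^\vee$ occurs in at
least two positive coroots. So $-s_j\lambda=\rho^\vee-\alpha_j^\vee$ is a
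nonzero nonnegative combination of simple coroots, where $\rho^\vee$ is half
the sum of the positive coroots. Consequently
\begin{equation}\label{eq:simple}
c=0\quad\Longrightarrow\quad\nu(s_j)<0\ \text{ for all }j .
\end{equation}

\begin{corollary}\label{cor:smooth}
If $G$ is simple and $c=0$, then $Y$ is smooth if and only if $d\le2$.
\end{corollary}

\begin{proof}
For $d\ge3$ apply Theorem~\ref{thm:smooth}. For $d=1$, $Y$ is a point. For
$d=2$ we have $r=2$, and $v_1,v_2$ are the simple reflections. By
\eqref{eq:simple} and Theorem~\ref{thm:deep},
$Y\cong\mathbb P(1,e_2)\cong\mathbb P^1$.
\end{proof}

\section{Examples and Further Consequences}

\subsection{Peterson varieties of all types}
Let $G$ be simple and $I=S$. Then $\cW$ consists of the longest elements
$w_K$ for $K\subseteq S$. We have $p(w_K)=|K|$ and $v_i=w_{K_i}$.

\begin{corollary}\label{cor:peterson}
For the Peterson variety,
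\[
\Sigma=
\begin{cases}
\{2,\dots,r-1\}&\text{in type }A_r,\\
\{2,\dots,r\}&\text{in type }B_r\ (r\ge2),\\
\{1,\dots,r\}&\text{in types }C_r\ (r\ge3),\ D_r\ (r\ge4),\ E_r,\ F_4,\ G_2 .
\end{cases}
\]
\begin{enumerate}
\item The deep chamber contains linearizations with $c=0$, and its quotient
is $\mathbb P(e_1,\dots,e_r)$.
\item $Y$ is normal if and only if $\nu(w_{K_i})<0$ for all $i\in\Sigma$.
\item $Y$ fails to be Cohen--Macaulay if and only if $\nu(w_K)=0$ for some
$K$ with $|K|\ge2$ which omits a root $\alpha_i$ with $i\in\Sigma$. The
depth at $\pi(w_K)$ is then $r-|K|$.
\end{enumerate}
\end{corollary}

\begin{proof}
By the proof of Proposition~\ref{prop:Xnormal}, $i\notin\Sigma$ exactly
when the positive roots involving $\alpha_i$ form a chain and all contain
$\alpha_i$ with coefficient one. The first condition forces $\alpha_i$ to
be an end of an unbranched diagram. The second then leaves the ends of
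$A_r$, the node $1$ of $B_r$ and the node $r$ of $C_r$. The first two cases
give chains. In $C_r$ with $r\ge3$, the roots $\alpha_r+2\alpha_{r-1}$ and
$\alpha_r+\alpha_{r-1}+\alpha_{r-2}$ are incomparable. This determines
$\Sigma$ and proves (2).

For (1) we argue as in \cite{GP}. The highest root $\theta$ satisfies
$w_{K_i}\theta>0$. Hence $\chi+m\theta$, with $c=0$, is in the deep chamber
for large $m$.

For (3), by Theorem~\ref{thm:depth} we must show, for $K\ne S$, that
$a(w_K)\ge0$ exactly when $K$ omits some $\alpha_i$ with $i\in\Sigma$. Put
$q=r-|K|$. For $q=1$ this is the definition of $\Sigma$, so let $q\ge2$.
With $R_K$ the subsystem spanned by $K$,
\[
a(w_K)=|R^+\setminus R_K|-q-\sum_{\alpha_i\notin K}\hgt(w_K\alpha_i).
\]
For $\alpha_i\notin K$, a chain from $\alpha_i$ to $w_K\alpha_i$ supplies
$\hgt(w_K\alpha_i)$ roots whose support meets $S\setminus K$ only in
$\alpha_i$. So $a(w_K)\ge L-q$, where $L$ counts the positive roots
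involving at least two simple roots outside $K$. Paths in the Dynkin diagram
give $L\ge\binom q2$. Hence $a(w_K)\ge0$ unless $q=2$ and $L=1$. In that
case $\theta$ is the sum along the path joining the two omitted nodes, so
they are the two ends of $A_r$. Then $a(w_K)=(2r-1)-2-2(r-1)=-1$. This is
also the only case with $q\ge2$ in which no omitted node lies in $\Sigma$.
\end{proof}

For $G=\mathrm{PGL}_n$ and $c=0$, parts (1) and (2), together with
Corollary~\ref{cor:smooth}, recover Theorems~A, B and~C of \cite{GP}.

\subsection{Hessenberg varieties of type $A$}
Let $G=\mathrm{PGL}_n$ and let $I$ be arbitrary. Fix $i$, and use the
integers $m_j$ of Section~\ref{sec:divisors} for the neighbours $j$ of $i$.
If they all vanish, then $v_i=w_{K_i}$, and by \eqref{eq:avi} the value
$a(v_i)$ is the same as for the Peterson variety. If they all equal $1$,
then $v_i=w_0s_i$ and $a(v_i)=-1$. If $m_{i-1}=1$ and $m_{i+1}=0$, then
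$v_i$ sends $i$ to $1$ and reverses the order of the other indices. In
\eqref{eq:avi} we then have $|M|=h=n-i$, so $a(v_i)=-1$. The remaining case
is symmetric. Therefore
\[
\Sigma=\{i:2\le i\le n-2,\ \
\alpha_{i-1}+\alpha_i\notin I,\ \ \alpha_i+\alpha_{i+1}\notin I\},
\]
and $Y$ is normal exactly when $\langle w_{K_i}\chi,\lambda\rangle<c$ for
these $i$. The condition $\Sigma=\varnothing$ is the criterion of \cite{AI}
for the normality of $X$.

By Corollary~\ref{cor:peterson}, normal Peterson quotients for simple $G$
are Cohen--Macaulay. This fails for larger Hessenberg spaces.

\begin{example}
Let $n\ge10$, and let $I$ consist of the positive roots of height at most
two. Then $d=2n-3$ and $\Sigma=\varnothing$, so every quotient is normal.
Take $w=s_1s_3\in\cW$, with $p(w)=2$. The positive values of $\hgt(w\beta)$
add up to $n$ over the simple roots $\beta$, and to $2n-4$ over the roots
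of height two. Hence
\[
a(w)=\binom{n-2}{2}-(3n-4)\ge0 .
\]
For any $\chi$, put $c=\langle w\chi,\lambda\rangle$. Then $Y$ is normal of
dimension $2n-4$, and has depth $2n-5$ at $\pi(w)$.
\end{example}

\subsection{Which quotients are weighted projective spaces}
One quotient of $\mathrm{Pet}_4$ is distinguished from $\mathbb P(1,2,3)$
in \cite{GP} by its class group. The same method gives a general answer.

\begin{proposition}
Let $G$ be simple, $d\ge3$ and $c=0$. If $Y$ is normal, then
\[
\Cl(Y)\cong\mathbb Z^{1+e},\qquad e=\#\{i:\nu(v_i)>0\}.
\]
The quotient $Y$ is a weighted projective space if and only if
$\nu(v_i)\le0$ for all $i$, with strict inequality for $i\in\Sigma$. In
that case $Y\cong\mathbb P_I$.
\end{proposition}

\begin{proof}
Weighted projective spaces are normal, so by Theorem~\ref{thm:normal} we
may assume that $Y$ is normal. The variety
$Y^\circ=(X^s\cap X_{w_0}^0)/G_0$ is open in both $Y$ and $\mathbb P_I$. If
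$x\in X_{w_0}^0$ is not stable, then $\nu(x^-)\ge0$, and so $p(x^-)\ge2$ by
\eqref{eq:simple}. By Lemma~\ref{lem:ci}, $\mathbb P_I\setminus Y^\circ$
has codimension at least two. Thus $\Cl(Y^\circ)\cong\mathbb Z$, and every
unit on $Y^\circ$ is constant. The prime divisors of $Y$ outside $Y^\circ$
are the $e$ sets $\pi(D_i\cap X^{ss})$ with $\nu(v_i)>0$. We obtain an
exact sequence
\[
0\longrightarrow\mathbb Z^e\longrightarrow\Cl(Y)\longrightarrow
\mathbb Z\longrightarrow0 .
\]
In particular $Y$ is not a weighted projective space if $e>0$.

If $e=0$, then $X_{w_0}^0\setminus\{w_0\}\subseteq X^{ss}$ by \eqref{eq:HM}
and \eqref{eq:top}. This inclusion induces a birational morphism
$\mathbb P_I\to Y$. It is finite because $\mathbb P_I$ has Picard number
one, and so it is an isomorphism.
\end{proof}

\end{document}
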